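# Positioning from colour counts: the counting bound is tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot on a coloured torus sees only how often each colour occurs in a window around it. How large can the torus be if these counts always determine its position? For a fixed palette and large windows, we show that almost every possible multiset of colours can be used. This holds with at least three colours in every dimension $d\ge2$, and with at least four colours in dimension one. For a fixed window and a large palette, we determine the one-dimensional optimum exactly. This proves the conjecture of Hurlbert, Johnson and Zahl on universal cycles for multisets.

## 1. Introduction

Let $n(m,d,k)$ be the largest $n$ for which $\mathbb Z_n^d$ can be coloured with $k$ colours so that the $n^d$ windows $x+\{0,\dots,m-1\}^d$ carry distinct multisets of colours. Counting multisets gives
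$$n(m,d,k)^d\le M:=\binom{m^d+k-1}{k-1}.$$
Determining $n(m,d,k)$ is the question posed by Chen, Keevash, Kennedy, de Panafieu and Vetta [1]. For $d=1$, a colouring that attains the bound is a *universal cycle for multisets*. The non-cyclic version is studied in [6].

**Fixed palette.** The construction of [1] applies when $d\ge2$, $k\equiv1\pmod d$ and $2(k-1)\mid m$. It uses a proportion of the multisets that is exponentially small in $k$. It does not cover $d=1$, where to my knowledge even the order of magnitude was unknown.

**Theorem 1.** *Fix $d\ge1$ and $k\ge3$ with $(d,k)\ne(1,3)$. As $m\to\infty$,*
$$n(m,d,k)^d=(1-o(1))\binom{m^d+k-1}{k-1}.$$
*For $d\ge2$ the colouring is explicit, the relative error is $O(m^{-1/(2d)})$, and the position can be computed from the multiset in $O(1)$ arithmetic operations.*

The statement fails for $k=2$. If $d=1$, the count of one colour is a closed $\pm1$ walk without repetition, so $n\le2$. If $d\ge2$, counting gives $n\le m$. Each window then consists of a full period and $m^d-n^d$ further cells, so $n^d\le m^d-n^d+1$, that is, $n^d\le M/2$.

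**Fixed window.** Following a problem of Knuth, Hurlbert, Johnson and Zahl [2] conjectured that for $k$ large in terms of $m$, a universal cycle exists if and only if $k\mid M$. This is the form stated in their abstract. They proved it for $m\le3$, and for $m\in\{4,6\}$ when $\gcd(m,k)=1$. Chen, Wong, Lo and Wong [3] improved the counting bound for prime $m\mid k$ and attained their bound for $m=2,3$. Order-optimal constructions for fixed windows in any dimension are given in [4]. The universal cycles in [7] use different representations of multisets.

**Theorem 2.** *For every $m$ and all $k\ge k_0(m)$,*
$$n(m,1,k)=k\left\lfloor\frac1k\binom{m+k-1}{m}\right\rfloor .$$
*In particular, the Hurlbert–Johnson–Zahl conjecture is true.*

Sections 2 and 3 prove Theorem 1 for $d\ge2$ and $d=1$ respectively. Section 4 proves Theorem 2, using the theorem of Glock, Joos, Kühn and Osthus [5] on Euler tours in hypergraphs. The three sections are independent, and each has its own notation.

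## 2. Dimension at least two

Put $D=k-1\ge2$ and $\mathbb N=\{0,1,\dots\}$. We record a multiset of known size by the multiplicities of its first $D$ colours, and write $|\cdot|$ for the $\ell_1$-norm of a vector. For $z:\mathbb Z_n\to\mathbb N^D$ let
$$A_z(t)=z(t)+\dots+z(t+m-1).$$

In [1], each coordinate of the position is encoded by its own colours. Here all coordinates share all colours, and each is encoded at its own scale. The first lemma adapts the quasi-periodic colouring of [1].

**Lemma 3.** *Let $m\mid n$, and let $m_1+\dots+m_d=m$ with $m_i\in\mathbb N$. Suppose $z_i:\mathbb Z_n\to\mathbb N^D$ satisfies $|z_i(t)|\le m_im^{d-2}$ for all $i,t$. Then $\mathbb Z_n^d$ has a colouring whose window at $x$ has count vector $\sum_iA_{z_i}(x_i)$.*

*Proof.* Partition $\mathbb Z_m$ into sets $I_i$ of sizes $m_i$. A cell $x$ has type $i$ if $\sum_jx_j \bmod m$ lies in $I_i$. The cells of type $i$ with $x_i=t$ fall into $m_im^{d-2}$ classes, according to the residues mod $m$ of their other coordinates. For each $j\le D$ give colour $j$ to $z_i(t)_j$ of these classes, and give colour $k$ to the rest. A window meeting the hyperplane $x_i=t$ contains exactly one cell of each class. ∎

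The next lemma fills a family of columns with translates of a box. Boxes in this section are products of integer intervals.

**Lemma 4.** *Let $B=[0,\ell)\times B'$ be a box in $\mathbb N\times\mathbb N^{D-1}$ containing $0$. Let $y_1,\dots,y_J\in\mathbb N^{D-1}$ be cyclically indexed, with the boxes $y_j+B'$ disjoint. Let $K_j$ be the smallest box containing $y_j+B'$ and $y_{j+1}+B'$. Suppose the $K_j$ have labels $c_j\in\{0,\dots,p-1\}$ such that boxes with equal labels are disjoint. Put $q=2p$. Given $G_j\in\mathbb N$, put*
$$\Omega=\bigcup_j\,[0,\ell m(2G_j+2q+1))\times(y_j+B').$$
*Then there is a sequence $z$ of period $2m\sum_j(G_j+1)$ such that the boxes $A_z(t)+B$ are disjoint subsets of $\Omega$, and $|z(t)|\le D+\max_{x\in\Omega}|x|/m$.*

*Proof.* To a triple $(H,\rho,y)$ associate the $m$ vectors
$$\Big(\ell H+\ell\rho\,\mathbb 1_{r=0},\ \big\lfloor (y+r\mathbf 1)/m\big\rfloor\Big),\qquad 0\le r<m.$$
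Their second components sum to $y$. Obtain $z$ by concatenating, for $j=1,\dots,J$, the vectors of the following triples:

- $(q+2i,\ q,\ y_j)$ for $i=1,\dots,G_j$;
- $(q+2i,\ q+1,\ y_j)$ for $i=G_j-1,\dots,0$;
- $(0,\ 2c_j,\ y_{j+1})$ and then $(q,\ 2c_j+1,\ y_{j+1})$.

Consider the window made of the last $m-r$ vectors of $(H,\rho,y)$ and the first $r$ vectors of the next triple $(H',\rho',y')$, where $1\le r\le m$. The first coordinate of its sum is $\ell$ times the *level*
$$mH+r(H'-H)+\rho'.$$
Each other coordinate lies between the corresponding coordinates of $y$ and $y'$.

Windows ending in the first two groups lie over $y_j$. They take each level in $(mq+q,\ mq+q+2mG_j]$ once, with one parity on the way up and the other on the way down. Windows ending in the last group have distinct levels below $mq+q$, congruent to $2c_j$ or $2c_j+1$ mod $q$, and their boxes lie over $K_j$. This proves disjointness and containment in $\Omega$. The bound on $z$ holds because $H+\rho\le2G_j+2q$ in every triple with third entry $y_j$. ∎

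We will index the $y_j$ by a down-closed set of digit strings of a fixed length at most $2D$, in lexicographic order. Each prefix will confine $y_j+B'$ to a box, and the next digit will select one of a row of consecutive disjoint slabs of that box. Label $K_j$ by the position and old parity of the first digit that changes from $j$ to $j+1$, and give $K_J$ its own label. Boxes with equal labels are then disjoint, so we can take $p=4D+1$.

**Proof of Theorem 1 for $d\ge2$.** Put $\nu=m^D/(D!)^{1/d}$, so that $M=(1+O(m^{-d}))\nu^d$. Put $\theta=m^{2/(3(d-1))}$ and
$$a_2=\lfloor m/\theta\rfloor,\qquad a_3=\dots=a_D=m,\qquad a_1=\lfloor\nu/(a_2\cdots a_D)\rfloor=\Theta(m\theta).$$
Let $B_i=\prod_j[0,a_j^{\,i-1})$ for $1\le i\le d$. The longest side of $B_d$ is $L=a_1^{d-1}=\Theta(m^{d-1/3})$.

*The scales $i<d$.* Apply Lemma 4 with $B=B_i$. Use the $a_2\cdots a_D$ translates of $B_i'$ that tile $B'_{i+1}$, indexed by their positions. Let every $G_j$ be the largest $G$ with $m(2G+2q+1)\le a_1$. We obtain $z_i$ such that the boxes $A_{z_i}(t)+B_i$ are disjoint subsets of $B_{i+1}$. Its period is $(1-O(1/\theta))\nu$, and $|z_i|=O(L/m)$.

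*The scale $i=d$.* Apply Lemma 4 with $B=B_d$, exchanging the roles of the first two coordinates. Thus $\ell=a_2^{d-1}=\Theta(m^{d-5/3})$. For a large constant $C$ put
$$g=\lfloor L/(2\ell m)\rfloor,\qquad U=\lfloor m^d/L\rfloor-C .$$
Both are $\Theta(m^{1/3})$. For each $u\in\mathbb N^{D-1}$ with $|u|\le U$, pack the cube $Lu+[0,L)^{D-1}$ with a maximal rectangular array of translates of $B'_d$. The sides of $B'_d$ are $L$ or $m^{d-1}$, so the uncovered proportion is $O(m^{-2/3})$. Index these columns first by $u$ and then by position in the array, and give them $G_j=g(U-|u|)$.

Every $x\in\Omega$ has $|x|\le L(U+D)$. Hence
$$|z_d|\le m^{d-1}-(C-D)L/m+D.$$
For large $C$, this leaves room to choose the integers $m_i$ of Lemma 3. Since $\sum_u(U-|u|)=\binom{U+D-1}{D}$ and $\#B_d\le\nu^{d-1}$, the period of $z_d$ is at least
$$(1-O(m^{-1/3}))\frac{(LU)^D}{D!\,\#B_d}\ge(1-O(m^{-1/3}))\,\nu .$$

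*Combining the scales.* Lowering one $G_j$ by one shortens a period by $2m$. Lowering all of them to zero would leave period $o(\nu)$. So, lowering the last columns first, we can give all $d$ sequences the same period $n\ge(1-O(m^{-1/(2d)}))\nu$.

Apply Lemma 3. By induction, $\sum_{i<j}A_{z_i}(x_i)\in B_j$ for each $j\le d$. The count vector at $x$ therefore lies in $A_{z_d}(x_d)+B_d$, which determines $x_d$. Subtracting $A_{z_d}(x_d)$ and repeating determines $x$.

*Decoding.* Given a point of $A_z(t)+B$, division by $\ell$ gives the level. Above level $mq+q$, further divisions give the digits of the column $j$. Otherwise the level mod $q$ gives $c_j$, and this label together with the digits of the point identifies $K_j$.

Now $t$ equals $2m\sum_{j'<j}(G_{j'}+1)$ plus an offset read from the level. On either side of the first lowered column, this sum is a polynomial of bounded degree in the digits of $j$. Finally, $A_z(t)$ is computed coordinatewise from
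$$\sum_{r<s}\lfloor(y+r)/m\rfloor=s\lfloor y/m\rfloor+\max(0,\ s-m+(y\bmod m)).$$
All of this takes $O(1)$ integer operations and comparisons. ∎

## 3. Dimension one

Fix $k\ge4$. The *point* of a word $w$ is its count vector $P(w)\in\mathbb Z^k$. We need a cyclic word of length $(1-o(1))M$ whose windows have distinct points.

We will define a linear height function and construct cyclic words of length $2m$ that visit almost every height in an interval once. Translates of such a cycle by vectors of height zero fill a tube almost perfectly. Gadgets called rooms realise these translations and allow the translates to be merged. Boundedly many tubes almost fill the simplex of all points, and the last step joins them.

Let $\Delta$ be the probability simplex in $\mathbb R^k$. Normalise volume so that the lattice of zero-sum integer vectors has covolume one. Then $M\sim\operatorname{vol}(\Delta)m^{k-1}$. Up to a null set, $\Delta$ is the disjoint union of $k!/2$ *chambers*, obtained by relabelling the letters in
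$$\mathcal C=\{x\in\Delta:\ \min(x_1,x_2)>x_3>\dots>x_k>0\}.$$
This is the open simplex with vertices $e_1,e_2,\beta_3,\dots,\beta_k$, where $\beta_j=(e_1+\dots+e_j)/j$. Until §3.5 we work in $\mathcal C$.

### 3.1 Tracks and blocks

A *move* $(a,b)$, with $a\ne b$, removes the letter $a$ from a window and adds $b$. Its step is $e_b-e_a$. A *track* is a sequence of moves. The first entries form its *out-word* $u$, and the second entries its *in-word* $v$.

A track of length $m$ gives a cyclic word $uv$. The points of its windows first follow the track from $P(u)$ to $P(v)$, in the *forward pass*. They return by the negatives of the same steps in the same order, in the *backward pass*.

For a large odd integer $S$, define the linear *height* $\psi$ by
$$\psi(e_1)=0,\qquad\psi(e_2)=2,\qquad\psi(e_j)=S^{j-2}\quad(j\ge3).$$
A track of length $l$ is a *block* if the heights $0=s_0,\dots,s_l$ of its partial sums lie in $[0,s_l]$ and differ pairwise by at least $2$. Blocks are closed under concatenation and under reversing the order of the moves. The single moves $F=(1,2)$ and $Z=(1,k)$ are blocks.

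The *profile* of a block is $(P(u)/l,\ P(v)/l,\ s_l/l)$. A track is *clean* if no two distinct letters from $\{3,\dots,k\}$ are adjacent in its in-word.

**Lemma 5.** *Put $\mu_{ab}=(e_a+e_b)/2$. Let $(U,V)$ be a convex combination of $(e_1,e_2)$ and the pairs $(\mu_{ab},\mu_{ab})$ with $a<b$. There are clean blocks, beginning and ending with $F$, whose profiles tend to $(U,V,2)$ as $S\to\infty$.*

*Proof.* The block $F$ has profile $(e_1,e_2,2)$. For $a<b$ with $b\ge3$, put $s=\psi(e_b-e_a)\ge S-2$ and $J=\lfloor(s-2)/4\rfloor$. The track
$$(a,b)^S\big[F\,(b,a)^S\,F\,(a,b)^S\big]^J$$
visits the heights $2i+sj$ for $0\le i\le2J$ and $0\le j\le S$, once each, and ends at the largest. So it is a block. Its length is $(2J+1)S+2J$, so its profile tends to $(\mu_{ab},\mu_{ab},2)$.

For $\mu_{12}$, put $J=\lfloor(S-2)/4\rfloor$ and use
$$\big[(1,3)(2,1)^J\big]^S\,(1,3)\,F^{SJ}.$$
Each descending run lies above the previous one by $S-4J\ge2$, so this is a block. Its final height is $S^2+S$ and its length is $2SJ+S+1$. Hence its profile tends to $(\mu_{12},\mu_{12},2)$.

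Put an $F$ at both ends of each of these long blocks, and concatenate copies in suitable proportions. ∎

### 3.2 Rooms

Put $r=k-2\ge2$ and $f_j=e_j-e_1$. The vectors
$$\tau_1=Sf_2-2f_3,\qquad\tau_j=Sf_{j+1}-f_{j+2}\quad(2\le j\le r)$$
have height zero. For $\xi\in\mathbb R^r$ write $\tau(\xi)=\sum_j\xi_j\tau_j$, and let $\iota_1,\dots,\iota_r$ be the standard basis of $\mathbb R^r$.

Every zero-sum vector has a unique expression $\tau(\xi)+tf_k$. We call $\xi$ its *lane*, and measure lanes in the maximum norm. In this subsection, implicit constants depend only on $k$. Solving successively for $f_{k-1},\dots,f_2$ shows that a vector of norm $O(1)$ has lane $O(1/S)$ and $t=O(1)$.

The *turn* is the track $T=(1,3)(2,1)^{(S-1)/2}$. It visits the heights $S,S-2,\dots,1$. Its displacement $\upsilon=(f_2-\tau_1)/2$ has height $1$ and lane $-\iota_1/2+O(1/S)$. In the basis $f_2,\dots,f_k$ we have $\det(\tau_1,\dots,\tau_r,\upsilon)=\pm1$. Therefore every zero-sum vector $p$ satisfies
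$$|\det(\tau_1,\dots,\tau_r,p)|=|\psi(p)|.\tag{1}$$

Let $\nu$ be a positive integer multiple of $\iota_j$. Choose $j'\neq j$, and consider the polygonal path
$$0\ \to\ \tfrac14\iota_{j'}\ \to\ \nu+\tfrac14\iota_{j'}\ \to\ \nu .$$
Follow its image under $\tau$ by a lattice path $0=p_0,\dots,p_L=\tau(\nu)$ with $L=O(S\|\nu\|)$, periodic along the middle side. Thus $p_i=\tau(\rho_i)+O(1)$ for points $\rho_i$ of the polygonal path. We take steps of the form
$$p_i-p_{i-1}=e_{b_i^1}-e_{b_i^0},\qquad\{b_i^0,b_i^1\}\ne\{1,2\}.$$
This is possible because $\pm f_2$ splits into two steps through the letter $3$.

Choose $a_i\in\{1,2\}\setminus\{b_i^0,b_i^1\}$ and put $\bar a_i=3-a_i$. For $\sigma,\sigma'\in\{0,1\}$ and a large constant $C=C(k)$, define the *room of type $\nu$ in state $(\sigma,\sigma')$* by
$$\mathcal R_\nu(\sigma,\sigma')=Z^C\prod_{i=1}^L\Big[(\bar a_i,a_i)(b_i^{\sigma},a_i)(\bar a_i,a_i)\;Z^3\;(a_i,\bar a_i)(a_i,b_i^{\sigma'})(a_i,\bar a_i)\;Z^3\Big]\,Z^C .$$
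Rooms are clean. The displacement after the $i$th bracket is
$$(C+6i)f_k+(\sigma'-\sigma)p_i.\tag{2}$$
In states $(0,0)$ and $(1,1)$, the room has the same total displacement as its *outline* $Z^{2C+6L}$. Changing from state $(0,0)$ to $(1,1)$ adds $\tau(\nu)$ to the points of both its out-word and its in-word.

**Lemma 6.** *The following hold for large $S$.*

*(a) Every room is self-avoiding and visits each height $O(1)$ times. Its interior heights lie between those of its ends, at distance at least $2$ from both. If $\sigma=\sigma'$, all its partial sums have lane $O(1/S)$.*

*(b) Take any disjoint pairs $\{\lambda,\lambda+\nu\}\subset\mathbb Z^r$. For each pair, start $\mathcal R_\nu(0,1)$ at $\tau(\lambda)$ and $\mathcal R_\nu(1,0)$ at $\tau(\lambda+\nu)$. At every other point of $\tau(\mathbb Z^r)$, start $\mathcal R_\nu(0,0)$ or $\mathcal R_\nu(1,1)$. These paths are pairwise disjoint, and their lanes stay at distance at least $1/10$ from $\mathbb Z^r+\iota_1/2$.*

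*Proof.* (a) By (2), heights in bracket $i$ are $(C+6i+O(1))\psi(f_k)$. This gives the claims about heights once $C$ is large. The claim about lanes also follows from (2).

Suppose a nonempty interval of moves has sum zero. Each displayed triple of moves removes at most one letter $k$, while each $Z^3$ adds three. So the interval meets at most one triple. Within a triple the count of the letter $2$ changes monotonically, and strictly at both outer moves. The move $Z$ leaves that count unchanged. So the interval contains no outer move. It is therefore a single middle move or a run of $Z$'s, a contradiction.

(b) A common point of two paths determines their bracket index $i$ up to $O(1)$, where the initial and final runs count as $i=0$ and $i=L$. By (2), the lane there of the path from $\tau(\lambda)$ is within $O(1/S)$ of
$$\lambda+(\sigma'-\sigma)\rho_i.$$
It suffices to show that, for fixed $i$, these vectors are at distance at least $1/8$ from one another and from $\mathbb Z^r+\iota_1/2$.

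If $\rho_i$ is within $1/8$ of $0$ or of $\nu$, they are within $1/8$ of distinct integer points, and we are done. Otherwise the $j'$th coordinate of $\rho_i$ lies in $[1/8,1/4]$. That coordinate mod $1$ separates the three values of $\sigma'-\sigma$. It also separates the vectors with $\sigma\ne\sigma'$ from $\mathbb Z^r+\iota_1/2$. The vectors with $\sigma=\sigma'$ are integral, and two vectors with the same value of $\sigma'-\sigma$ differ by a nonzero integer vector. ∎

### 3.3 A grid of cycles

Fix $S$ and clean blocks $B_2,\dots,B_k$ beginning and ending with $F$. Also fix a probability vector $\alpha=(\alpha_2,\dots,\alpha_k)$ and a small $\kappa>0$. In estimates as $m\to\infty$, implicit constants may depend on all fixed choices. Put
$$h=2\lfloor\kappa\sqrt m/2\rfloor,\qquad R=\lceil m^{0.9}\rceil .$$

A *unit* $X$ consists of one room of each of the $2r$ types $\iota_j$ and $h\iota_j$, followed by copies of the $B_j$. The total lengths of these copies are in the proportions $\alpha_j$, up to $O(1)$. We make the length of $X$ at most $(m-2R-|T|)/h$ and within $O(1)$ of it. The rooms occupy a proportion $O_{k,S}(\kappa^2)$ of the unit.

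Let $\tilde X$ have the same constituents in the opposite order, with each block reversed but each room unreversed. Consider the clean track
$$\gamma=F^R\,X^{h/2}\,F^{e}\,\tilde X^{h/2}\,F^R\,T,$$
where $e=O(\sqrt m)$ makes the length exactly $m$. If $T$ is omitted and the rooms are replaced by their outlines, the result is a palindromic block.

Fix an ordering of the $h$ units such that, for all $s,t$, the first $s$ in the ordering include $st/h+O(h^{0.6})$ of the $t$ leftmost units. A random ordering works, by Hoeffding's inequality for sampling without replacement.

Write $\lambda\in\{0,\dots,h^2-1\}^r$ as $\lambda'+h\lambda''$, with $\lambda',\lambda''\in\{0,\dots,h-1\}^r$. For each $j$, put the first $\lambda'_j$ rooms of type $\iota_j$ and the first $\lambda''_j$ rooms of type $h\iota_j$, in our ordering, in state $(1,1)$. Put all other rooms in state $(0,0)$. This defines a cyclic word $\Gamma_\lambda=u_\lambda v_\lambda$ with
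$$P(u_\lambda)=P(u_0)+\tau(\lambda).$$

We regard $\lambda$ as the vertex $(\lambda',\lambda'')$ of a $2r$-dimensional grid graph. The tracks at two adjacent vertices differ in just one room. After rotation, their cyclic words are
$$g_0\,A\,g'_0\,A'\qquad\text{and}\qquad g_1\,A\,g'_1\,A',$$
where $g_\sigma,g'_\sigma$ are the out-word and in-word of that room, and $|g_\sigma A|=m$.

To *switch* along this edge, continue from the window $g_0A$ by writing $g'_1$, and from the window $g_1A$ by writing $g'_0$. View cyclic words as closed walks on words of length $m$. The switch exchanges the endpoints of the two forward passages through the room, replacing them by $\mathcal R_\nu(0,1)$ and $\mathcal R_\nu(1,0)$. It changes no other window. This is a variant of the classical cycle-joining operation for de Bruijn sequences.

The edges that use a given room form a matching, so any set of switches can be made simultaneously. Switching along the edges of a tree merges its cycles into one.

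**Lemma 7.** *After any set of switches, all windows of all the resulting cyclic words have distinct points.*

*Proof.* Measure heights from $P(u_0)$, and first replace all rooms by their outlines. Before the turn, the forward pass visits a $2$-separated set of heights $H\subseteq[0,s]$, ending at $s$. The turn visits $s+S,\dots,s+1$. By palindromicity, the backward pass then retraces the forward path translated by $\upsilon$, so it visits $H+1$. It closes through $1-S,\dots,0$. All heights on this cycle are distinct, so its translates by the vectors $\tau(\lambda)$ are disjoint.

The actual points agree with these translates except inside rooms. Consider a room whose forward passage runs from height $s_1$ to height $s_2$. By Lemma 6(a), the points with heights in $[s_1+2,s_2-1]$ are exactly the interior points of

- the forward passages through this room, and
- the backward passages through its mirror image in the palindrome.

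Measure lanes from the point where $\Gamma_0$ enters the room. Lemma 6(b) applies to the forward passages. The backward passages are never switched, so their lanes are within $O(1/S)$ of distinct points of $\mathbb Z^r+\iota_1/2$. Hence all these passages are disjoint, and each is self-avoiding. ∎

Call a word *uniform with frequency $x$* if every factor of length $t$ has point $tx+O(m^{0.8})$. Put $\xi=\lambda/m-(\kappa^2/2)\mathbf1$. By the choice of ordering, $u_\lambda$ and $v_\lambda$ are uniform once the end pieces $F^R$ and $F^RT$ are removed. Their frequencies are
$$U_\alpha+\tau(\xi)+o(1)\qquad\text{and}\qquad V_\alpha+\tau(\xi)+o(1).$$
Here $U_\alpha,V_\alpha$ are affine in $\alpha$ and independent of $m$. As $\kappa\to0$, the triple $(U_\alpha,V_\alpha,\psi(V_\alpha-U_\alpha))$ tends to the $\alpha$-average of the profiles of the $B_j$.

Consequently, after scaling by $1/m$, all points of $\Gamma_\lambda$ and of the switches at $\lambda$ lie within $o(1)$ of the segment
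$$[U_\alpha,V_\alpha]+\tau(\xi).\tag{3}$$

### 3.4 Filling a chamber

**Lemma 8.** *Given $\varepsilon>0$, one can choose $S$, the $B_j$, $\kappa$, and finitely many pairs $(\alpha,\Xi)$, where $\Xi\subset(-\kappa^2/2,\kappa^2/2)^r$ is a closed axis-parallel box, with the following properties. The* cells *$[U_\alpha,V_\alpha]+\tau(\Xi)$ are disjoint subsets of $\mathcal C$, and*
$$\sum2\operatorname{vol}(\Xi)\ge(1-O_k(\varepsilon))\operatorname{vol}(\mathcal C).$$

*Proof.* The $\alpha$-averages of the pairs $(e_1,e_2),(\beta_3,\beta_3),\dots,(\beta_k,\beta_k)$ are the endpoints of parallel segments that partition the closure of $\mathcal C$. Shrink this picture by the factor $1-\varepsilon$ towards the barycentre of $\mathcal C$.

The barycentre and the $\beta_j$ are convex combinations of the $\mu_{ab}$, so Lemma 5 applies to the shrunken pairs. Taking $S$ large and then $\kappa$ small, we can make $U_\alpha,V_\alpha$ arbitrarily close to the shrunken endpoints, with
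$$1\le\psi(V_\alpha-U_\alpha)\le2+\varepsilon .$$

Use the coordinates $s=x_2-x_1$ and $q=(x_3,\dots,x_k)$. On the shrunken segment indexed by $\alpha$, the vector $q$ has a constant value $q(\alpha)$, which is an injective affine function of $\alpha$. Restrict to $\alpha_2\ge\varepsilon$, losing a proportion $O_k(\varepsilon)$ of the volume.

The line through $U_\alpha,V_\alpha$ is a graph $q=Q_\alpha(s)$. The endpoints are affine in $\alpha$, and their $s$-coordinates are bounded apart. So if the approximation is good enough, $Q_\alpha(s)-q(\alpha)$ is an $\varepsilon$-Lipschitz function of $q(\alpha)$ in the maximum norm, for every $|s|\le1$. It follows that the prisms
$$\|q-Q_\alpha(s)\|_\infty<(1-\varepsilon)\delta/2,\qquad q(\alpha)\in\delta\mathbb Z^r,$$
are disjoint in the slab $|s|\le1$.

Cut each prism by the hyperplanes $\psi=\psi(U_\alpha)$ and $\psi=\psi(V_\alpha)$. This gives a tube $[U_\alpha,V_\alpha]+\tau(\Xi_\alpha)$, where $\Xi_\alpha$ is a parallelepiped that shrinks to $0$, uniformly in $\alpha$, as $\delta\to0$. For small $\delta$, the tubes lie in $\mathcal C$ and the $\Xi_\alpha$ lie in the required cube.

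The volume of a tube is its cross-section times the length of its axis. By a Riemann sum, the total is at least $(1-O_k(\varepsilon))\operatorname{vol}(\mathcal C)$. By (1), the volume of a tube also equals
$$\psi(V_\alpha-U_\alpha)\operatorname{vol}(\Xi_\alpha)\le(2+\varepsilon)\operatorname{vol}(\Xi_\alpha).$$
Finally, fill all but a proportion $\varepsilon$ of each $\Xi_\alpha$ with finitely many disjoint closed boxes. ∎

Repeat this construction in every chamber by relabelling. To a cell $(\alpha,\Xi)$ attach the subgrid of all $(\lambda',\lambda'')$ with $h\lambda''/m-(\kappa^2/2)\mathbf1\in\Xi$. All $2r$ sides of this subgrid are $\Theta(\sqrt m)$, and it has $(1+o(1))\operatorname{vol}(\Xi)m^r$ vertices.

The cells are disjoint compact sets. By (3), different cells therefore use disjoint sets of points when $m$ is large. Each cycle has length $2m$, so
$$\text{the cycles of all cells have total length at least }(1-O_k(\varepsilon)-o(1))M.\tag{4}$$

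### 3.5 Connecting the cells

For each cell choose, independently and uniformly,
$$\xi\in\Xi,\qquad\theta^-\in(0.4,0.5),\qquad\theta^+\in(0.6,0.7).$$
These choices do not depend on $m$. The *root* of the cell is a vertex $\lambda$ of its subgrid with $\lambda/m-(\kappa^2/2)\mathbf 1\to\xi$. Its *axis* is the segment (3), and its *tip* is $x=V_\alpha+\tau(\xi)$.

In the labelling of its own chamber, the cell's *exit pair* is $E=\{k-1,k\}$. We identify $E$ with an edge of $\Delta$, and put $y^\pm=(1-\theta^\pm)e_{k-1}+\theta^\pm e_k$.

**Legs.** In the root cycle, the last move of $F^R$ and the first move of $T$ lead from a window $11Y$ to the window $Y23$. The latter has the greatest height used in the cell. The word $Y$ consists of a uniform word with frequency $x_m\to x$, between two runs of $2$'s. Each run has length $R+O(1)$, and at least $R-1$.

We will cut the cycle at these two moves and attach words $c^\pm\in E^m$. The *out-leg* is the path of points of the windows of $11Yc^+$. The *in-leg* is the path for $c^-Y23$. If we read the in-leg backwards, both words have the form $wc$, where $w$ is $11Y$ or the reversal of $Y23$. In this reading, choose $c$ so that:

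- $c_i\neq w_i$ for every $i$, and $c$ is uniform with frequency $y^\pm$;
- for the out-leg, $c$ starts with $k,k$, and its prefix of length $t$ contains $2+\lfloor\theta^+(t-2)\rfloor$ letters $k$, for $2\le t\le R$;
- for the in-leg, $c$ starts with $k,k-1$, and that prefix contains $1+\lfloor\theta^-(t-2)\rfloor$ letters $k$.

This is possible. A letter $c_i$ is forced only when $w_i\in E$. Since $x_{k-1}<1/3$ and $x_k<1/4$, we have $x_{k-1}<\theta^\pm<1-x_k$, so the free positions can be filled evenly in the required proportion. The last letter of $c$ is free, and we choose it later.

**Lemma 9.** *Each leg is self-avoiding. After its first point, it is higher than every point used in its own cell. The two legs of a cell are disjoint.*

*Proof.* Along a leg, the number of letters from $E$ never decreases. It stays constant only while a run of letters from $E$ is being removed. By cleanness such a run repeats one letter, so its steps are all equal and nonzero. This proves self-avoidance.

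After one step, the legs are at $P(Y)+e_1+e_k$ and $P(Y)+e_2+e_k$. Both points are higher than $P(Y23)$. Each of the next $R-1$ steps gains height. Moreover,
$$\psi(y^\pm)\ge0.4\,S^{k-2}>\max(\psi(x),\psi(e_2))$$
for large $S$. So uniformity bounds any later net loss of height by $O(m^{0.8})=o(R)$. This proves the second claim.

The two points at time $1$ are distinct, and they contain more letters outside $E$ than any later point. So a collision between the legs would occur at times $t,t'\ge2$. A prefix and a suffix of $Y$ of equal length have the same point up to $O(m^{0.8})$. Counting letters outside $E$ therefore gives $t'=t+O(m^{0.8})$. Counting the letter $k$ then gives $(\theta^+-\theta^-)t=O(m^{0.8})$. Hence $t,t'<R$. In this range, counting $2$'s gives $t=t'$, and then the prescribed counts of $k$ differ. ∎

**Bridges.** If two cells have disjoint exit pairs, we can follow $c^+$ of the first directly by $c^-$ of the second. The points of the windows of $c^+c^-$ form a *bridge*. A bridge is self-avoiding, because the number of letters from the first exit pair strictly decreases.

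Every pair of letters is the exit pair of the same number of cells, and this number is a multiple of $(k-2)!$. For $k\ge5$, the graph joining disjoint pairs is connected and $\binom{k-2}2$-regular. Take a closed walk that uses each edge once in each direction, and repeat it. This orders the cells cyclically so that consecutive exit pairs are disjoint. We join consecutive cells by bridges.

For $k=4$, call the letters $\mathsf a,\mathsf b,\mathsf c,\mathsf z$. Order the cells so that their exit pairs read
$$\mathsf{ab},\mathsf{cz},\dots,\mathsf{ab},\mathsf{cz};\qquad\mathsf{ac},\mathsf{bz},\dots,\mathsf{ac},\mathsf{bz};\qquad\mathsf{bc},\mathsf{az},\dots,\mathsf{bc},\mathsf{az}.$$
At the end of each of the three groups, follow $c^+$ by its image under, respectively,
$$(\mathsf c,\mathsf z)\mapsto(\mathsf z,\mathsf b),\qquad(\mathsf b,\mathsf z)\mapsto(\mathsf z,\mathsf a),\qquad(\mathsf a,\mathsf z)\mapsto(\mathsf z,\mathsf c).$$
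Then continue to the next cell by a bridge. Call these three extra paths *shifts*. Each uses two linearly independent steps, so it is self-avoiding. Each omits one letter, and the three omitted letters are different. The labels $1$ and $2$ can be exchanged in any chamber, so we may assume that the omitted letter is labelled $2$ in the chamber being left.

After scaling by $1/m$, the legs converge to the segments $[x,y^\pm]$. The bridges and shifts converge to segments joining points on edges of $\Delta$.

**Lemma 10.** *Almost surely, the following hold.*

*(a) If a limiting leg $[x,y]$ is adjacent to a limiting bridge $[y,y']$, then $y'$ is not in the plane through $e_2,x,y$, in the labelling of the leg's chamber.*

*(b) The axes and the limiting legs, bridges and shifts meet only at their prescribed common endpoints.*

*Proof.* (a) The restrictions of $x$ and $y$ to the coordinates in $E$ are almost surely linearly independent. Then $e_2$ is the only point of the plane that vanishes on $E$. But $y'$ vanishes on $E$ and is not a vertex of $\Delta$.

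(b) Distinct axes lie in distinct cells. The two legs of a cell have different directions and rise from its tip, while its axis descends. Endpoints on edges of $\Delta$ are almost surely distinct unless prescribed to be equal, and no other point of any segment lies on an edge. For $k=4$, the shifts lie in different facets, and all other segments meet the boundary of $\Delta$ only at endpoints. Three cases remain.

*A leg $[x,y]$ and a leg or axis of another cell, with tip $x'$.* The ratio $x_1/x_2$ is strictly monotone in direction $\tau_1$, so its distribution has no atoms. Hence, almost surely, $x'$ is outside the plane $\operatorname{aff}(x,E)$, and symmetrically for $x$. The other segment then meets this plane in at most one point, and that point is not $x$. At most one value of $y$ causes a collision.

*A bridge $[y,y']$ and a segment independent of $y,y'$.* The open segments joining two disjoint edges of a simplex are pairwise disjoint. Their two endpoints are smooth functions of any interior point. So the pairs $(y,y')$ whose segment meets a fixed segment form a null set.

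*A bridge and a leg that share a parameter.* If they are adjacent, use (a). Otherwise $k=4$, and the leg $[x,y]$ is followed by a shift $[y,y'']$ and the bridge $[y'',y']$. As $y'$ varies, the bridge sweeps the plane through $y''$ and the edge containing $y'$. On this plane, the two coordinates supporting $y''$ are both zero or both nonzero, so the plane does not contain $y$. The leg thus meets it in at most one point, which is not $y''$. At most one value of $y'$ causes a collision. ∎

Fix choices satisfying Lemma 10.

**Lemma 11.** *For large $m$, the free last letters can be chosen so that the legs, bridges and shifts are disjoint apart from their prescribed common endpoints.*

*Proof.* By Lemmas 9 and 10(b), only consecutive pieces need checking. Consider a leg $wc$ followed by a bridge $cc'$, reading backwards in the case of an in-leg.

By uniformity, the leg stays within $O(m^{0.8})$ of the plane
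$$P(c)+\operatorname{span}(e_2-y,\ x_m-y).$$
After $t$ steps, the bridge is at $P(c)+t(y'-y)+O(m^{0.8})$. By Lemma 10(a), a collision requires $t=O(m^{0.8})$. The common point then has fewer than $R-1$ letters outside $E$. Since it lies on the leg and $w$ ends in $2^{R-1}$, all those letters are $2$'s. Choose the first letter of $c'$ to be different from $2$. Then the only common point is $P(c)$.

Now consider a shift. It omits the letter $2$ of the chamber being left, while every point of the preceding leg except the last contains that letter. Choose that same letter as the first letter written by the following bridge. Then the shift meets its two neighbours only at its endpoints.

Each requirement concerns the free last letter of the leg at the far end of the bridge, possibly through a substitution. Each free letter is subject to just one requirement. ∎

### 3.6 Proof of Theorem 1 for $d=1$

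Let $K$ be the set of points on the legs, bridges and shifts, excluding the first point of each leg. The number of cells does not depend on $m$, so $|K|=O(m)$.

In the subgrid of each cell, delete every vertex whose cycle meets $K$. Also delete every edge for which one of the two switched passages meets $K$. A point lies on at most one cycle, by Lemma 7. It lies on $O(1)$ switched passages: its height determines the room and $O(1)$ possible times within it, and the time and state then determine $\lambda$. So there are $O(m)$ deletions.

Choose two independent uniform vertices of the original subgrid, and join them by correcting one coordinate at a time. All $2r$ sides are $\Theta(\sqrt m)$, so a given vertex or edge lies on this path with probability $O(m^{1/2-r})$. The path therefore survives with probability
$$1-O(m^{3/2-r})=1-o(1),$$
since $r\ge2$. Hence one surviving component contains a proportion $1-o(1)$ of the vertices.

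This component contains the root. Indeed, the cell's own legs cause no deletions, by Lemma 9. All other pieces stay at positive scaled distance from its axis, by Lemma 10(b). So by (3), nothing is deleted in some sub-box that contains the root and a fixed positive proportion of the vertices. That sub-box is connected and must meet the large component.

Switch along a spanning tree of this component. By Lemma 7, we obtain one cyclic word for the cell, with distinct points that avoid $K$. The two moves from $11Y$ to $Y23$ lie outside the rooms, so they are still present. Delete them, and join the cells cyclically through the legs, shifts and bridges.

By Lemma 11, the result is a single cyclic word whose windows have distinct points. By (4), its length is at least $(1-O_k(\varepsilon)-o(1))M$. Since $\varepsilon$ was arbitrary, Theorem 1 follows. ∎

## 4. The exact optimum for large palettes

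We use the following special case of the main theorem of [5], obtained by taking density $p=1$ there.

**Theorem (Glock, Joos, Kühn and Osthus).** *For every $m\ge2$ there is $c>0$ such that the following holds for large $k$. Let $G$ be an $m$-uniform hypergraph on $k$ vertices. Suppose every $(m-1)$-set lies in at least $(1-c)k$ edges and every vertex degree is divisible by $m$. Then some cyclic word has the edges of $G$ as its windows of length $m$, each exactly once.*

We will cover all multisets with a repeated letter by one sparse cyclic word, and apply this theorem to what remains. The device of including every ordered $(m-1)$-tuple, so that another cycle can be spliced in, is also from [5].

**Proof of Theorem 2.** The case $m=1$ is trivial, so fix $m\ge2$. Implicit constants depend only on $m$.

*Upper bound.* Summed over all $M$ multisets, each letter has multiplicity $mM/k$. A letter occurring $a$ times in a cyclic word has total multiplicity $ma$ in its windows. If the windows are distinct, then $a\le\lfloor M/k\rfloor$. Summing over the letters gives the bound.

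*The omitted sets.* Let $\rho=M\bmod k$ and $g=\gcd(m,k)$. Since $mM/k$ is an integer, $k/g$ divides $\rho$. Identify the alphabet with $\mathbb Z_k$, and choose $\rho g/k$ residue classes mod $g$. Let $\mathcal L$ consist of the intervals $\{i,\dots,i+m-1\}$ with $i$ in these classes. Then $|\mathcal L|=\rho$, and each letter lies in exactly $m\rho/k<m$ members of $\mathcal L$. We will realise every multiset outside $\mathcal L$.

*The process.* Call an $m$-multiset *degenerate* if it has a repeated letter. Write each degenerate multiset as a word **whose first and last letters are equal**. The *tasks* are these words and all *tuples*, meaning words of $m-1$ distinct letters. There are $O(k^{m-1})$ tasks.

List one tuple $T_0$ first. Then list the degenerate tasks in nondecreasing order of support size, then the other tuples, and finally $T_0$ again.

Start with the word $T_0$. Suppose the current word ends with a task $T$. Let $T'$ be the next task, skipping any degenerate task whose multiset has already occurred as a window. Append
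$$x_1\cdots x_m\,T'$$
for suitable letters $x_i$. This creates $2m-1$ *auxiliary* windows, namely those containing some $x_i$. The only other new window is $T'$ itself, if it is degenerate. At the end, identify the two copies of $T_0$ to obtain a cyclic word $W$.

Call a choice of $x_1,\dots,x_m$ *valid* if:

- the $x_i$ are distinct and occur in neither $T$ nor $T'$;
- no new auxiliary window equals, as a multiset, an earlier auxiliary window or a member of $\mathcal L$.

*Valid choices keep all windows distinct.* The new auxiliary windows contain different nonempty subsets of $\{x_1,\dots,x_m\}$. So they differ from one another and from $T'$.

Suppose an auxiliary window overlaps a degenerate task of support size $s$. It is obtained by deleting $j\ge1$ letters from one end of the task and adding $j$ new distinct letters. The first deletion does not reduce the support, so the window has support size at least $s+1$. Every other auxiliary window is non-degenerate. By the order of the tasks, no auxiliary window repeats an earlier degenerate task. The skipping rule ensures that no task repeats an earlier window.

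*Valid choices exist.* The *load* of an $(m-1)$-multiset $Q$ is the number of auxiliary windows so far and members of $\mathcal L$ that contain $Q$. Stop the process if some load exceeds $\sqrt k$.

Until then, independent uniform letters $x_i$ are valid with probability $1-O(k^{-1/2})\ge1/2$. Indeed, once all but one of the random letters in a window are fixed, the second condition forbids at most $\sqrt k$ values of the remaining letter. At each step we choose uniformly among the valid choices.

For a task $T$ and an $m$-multiset $X$, let $p(T,X)$ be the sum of $k^{-j}$ over those $1\le j<m$ for which $X$ contains the prefix or the suffix of $T$ of length $m-j$. Given the past, a step creates $X$ as an auxiliary window with probability
$$O\big(k^{-m}+p(T,X)+p(T',X)\big).$$
A word of length $m-j$ is a prefix of at most $2k^{j-1}$ tasks, because a tuple has only $m-1$ letters and the first letter of a degenerate task determines its last. The same holds for suffixes. Hence $\sum_Tp(T,X)=O(1/k)$.

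Now fix $Q$ and sum over the $k$ multisets $X\supset Q$. Along every run of the process, the conditional probabilities $\pi_i$ that step $i$ increases the load of $Q$ have sum at most a constant $C$. Let $N_t$ be the number of such steps up to time $t$. Then
$$2^{N_t}\exp\Big(-\sum_{i\le t}\pi_i\Big)$$
is a supermartingale, so the final count $N$ satisfies $\mathbb E\,2^N\le e^C$. The load of $Q$ is at most $m+2mN$. It therefore exceeds $\sqrt k$ with probability $2^{-\Omega(\sqrt k)}$. By a union bound over the $O(k^{m-1})$ choices of $Q$, some run finishes with all loads at most $\sqrt k$.

*Completion.* The word $W$ has distinct windows and avoids $\mathcal L$. It contains every degenerate multiset as a window and every tuple as a factor.

Let $G$ consist of the $m$-sets that are neither windows of $W$ nor members of $\mathcal L$. Every $(m-1)$-set lies in at least $k-m-\sqrt k$ edges of $G$. A letter that occurs $a$ times in $W$ has degree
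$$\frac{mM}k-\frac{m\rho}k-ma=m\big(\lfloor M/k\rfloor-a\big)$$
in $G$. The theorem of [5] therefore gives a cyclic word $W'$ whose windows are the edges of $G$.

The first $m-1$ letters of $W'$ form a tuple $T$, which also occurs in $W$. After rotation, write $W=TA$ and $W'=TA'$. The windows of the cyclic word $TATA'$ are exactly those of $W$ together with those of $W'$. They are distinct, and there are $M-\rho=k\lfloor M/k\rfloor$ of them. ∎

## 5. What remains open

Theorem 1 leaves one case undecided: three colours in dimension one. The points then lie in a plane, and the switches of Section 3 need a third dimension. It also remains open whether exact universal cycles exist for a fixed alphabet with $k\ge4$ and all large $m$ satisfying $k\mid M$.
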